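\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ta}{\mathbf{t}_{\overline{\alpha}}}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title[Small ridges of compact hyperbolic Coxeter polytopes]{Small ridges of compact hyperbolic Coxeter polytopes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of Bogachev's theorem on ridges of small width in compact Coxeter polytopes in $\HH^3$, with the same bound for every type of ridge. A second, still shorter argument lowers the universal constant from $5.75$ to $2+2\sqrt2$ and works in every dimension.
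\end{abstract}

\maketitle

\section{Introduction}

This note has two aims: to simplify the proof of the main geometric theorem of Bogachev's paper \cite{Bog23} (Theorem~\ref{thA}), and to show that another choice of edge gives a better universal bound in a few lines (Theorem~\ref{thB}).

Such bounds are used to classify reflective Lorentzian lattices, since they leave finitely many candidates for the Gram matrix of the roots around some edge of a fundamental polytope. They originate with Nikulin \cite{Nik80,Nik81}, who considered the facet farthest from an interior point and showed that its neighbors lie within distance $\operatorname{arccosh}7$ of one another. Allcock \cite{All12} treated polygons by means of angle bisectors. Bogachev \cite{Bog19,Bog23} improved Nikulin's constant in $\HH^3$ by passing to the farthest, or \emph{outermost}, edge.

We follow the terminology of \cite{Bog23}. Let $P\subset\HH^n$ be a compact \emph{acute-angled} polytope, that is, one with no dihedral angle above $\pi/2$. An edge $E$ of $P$ lies in facets $F_1,\dots,F_{n-1}$ and ends on two more, the \emph{framing facets} $F_n$ and $F_{n+1}$. These $n+1$ facets form the \emph{ridge} of $E$. Write $u_i$ for the outer unit normal to $F_i$ and $\alpha_{ij}$ for the dihedral angles. The \emph{width} of the ridge is
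$$T=-(u_n,u_{n+1}).$$
When the framing facets diverge, $T$ is the hyperbolic cosine of the distance between them; for the other case see Remark~\ref{rem:meet}.

For $n=3$, the \emph{type} of a ridge is $\overline\alpha=(\alpha_{12},\alpha_{13},\alpha_{14},\alpha_{23},\alpha_{24})$. The types occurring in compact Coxeter polytopes belong to the set $\Omega$ of quintuples of angles of the form $\pi/m$, $m\in\{2,3,\dots\}$, such that
\begin{equation}\label{eq:sum}
\alpha_{12}+\alpha_{1j}+\alpha_{2j}>\pi\qquad(j=3,4).
\end{equation}
For $i=1,2$ and $j=3,4$, let $\beta_{ij}$ be the plane angle of $F_i$ at the vertex $V_j=E\cap F_j$, and let $D_j$ be the Gram determinant of $u_1,u_2,u_j$. Both are functions of the type (see \eqref{eq:cos}). With $c_{ij}=\cos\alpha_{ij}$ and $c=\cos(\alpha_{12}/2)$, put
\begin{gather*}
\ell_i=\sum_{j=3,4}\arcsinh\Bigl(c\cot\frac{\beta_{ij}}2\Bigr),\qquad
g=c_{13}c_{14}+c_{23}c_{24}+c_{12}(c_{13}c_{24}+c_{14}c_{23}),\\
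W(x)=\frac{\sqrt{D_3D_4}\,\cosh x-g}{\sin^2\alpha_{12}},\qquad
\ta=\max\{W(\ell_1),W(\ell_2)\}.
\end{gather*}
This is the number $\ta$ of \cite[Proposition~3.1 and \S\,3.2]{Bog23}, where $\ell_1,\ell_2,D_3,D_4$ are denoted by $F_{1,2},F_{3,4},G_{44},G_{33}$.

\begin{maintheorem}[{Bogachev \cite[Theorem A]{Bog23}}]\label{thA}
In every compact Coxeter polytope in $\HH^3$ there is a ridge whose width $T$ and type $\overline\alpha$ satisfy $T<\ta$. If $\overline\alpha\in\Omega$ and $\alpha_{12}=\pi/k$, then $\ta<5$ for $k=2,3,4$, and $\ta<3$ for $k\geqslant6$. Furthermore,
$$
\max_{\overline\alpha\in\Omega}\ta=\mathbf t_{(\pi/5,\pi/3,\pi/3,\pi/2,\pi/2)}<5.75 .
$$
\end{maintheorem}

\begin{remark}
The proof in \cite{Bog23} quotes a bound on the length of the outermost edge, obtained in \cite{Bog19} from projections to two facets, intersections of bisectors and angles of parallelism. It then inverts a Gram matrix, treats $k=2$ by a separate chain of estimates, and evaluates $24$ remaining types by computer.

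We keep Bogachev's outermost edge and his passage from length to width, since $\ta$ is defined through them. Both steps become direct calculations in one orthonormal frame. The estimate for $k=2$ and the computer table are replaced by a single use of $\sqrt{AB}\leqslant(A+B)/2$. No result of \cite{Bog19,Bog23} is assumed. The proof also gives $\ta<3$ for $k=2$, and the exact value $2+\frac{3\sqrt5}{10}+\sqrt{5+2\sqrt5}$ of the maximum.
\end{remark}

If one wants a narrow ridge and does not insist on the particular numbers $\ta$, then edge lengths and plane angles can be avoided altogether.

\begin{maintheorem}\label{thB}
Every compact acute-angled polytope in $\HH^n$, $n\geqslant2$, has a ridge of width
$$
T<1+4\sigma+2\sigma^2,\qquad\text{where}\quad
\sigma=\frac{\|u_1+\dots+u_{n-1}\|}{n-1}\leqslant\frac1{\sqrt{n-1}} .
$$
\end{maintheorem}

For $n=3$ we have $\sigma=\sin(\alpha_{12}/2)$, and the bound at $\alpha_{12}=\pi/4$ is $2.82\ldots$. Hence:

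\begin{corollary}
Every compact acute-angled polytope in $\HH^3$ has a ridge of width $T<2+2\sqrt2<4.83$ such that, in addition, $T<3.5$ if $\alpha_{12}\leqslant\pi/3$, and $T<3$ if $\alpha_{12}\leqslant\pi/4$.
\end{corollary}

\begin{remark}
The bound $1+4/\sqrt{n-1}+2/(n-1)$ equals Nikulin's constant $7$ for $n=2$ and decreases to $1$. The existence of a width bound decreasing with the dimension was conjectured in \cite[Remark~3]{Bog23}. We do not claim that the constants are optimal. Compare the bound $2.1225\ldots=\operatorname{arccosh}4.23\ldots$ of Masters \cite{Mas01} for a related quantity, the injectivity radius of a compact Coxeter polytope in $\HH^3$. The classification of lattices in \cite{Bog23}, which takes the numbers $\ta$ as input, is not revisited here.
\end{remark}

\subsection*{Organization of the paper}
In \S\,\ref{sec:prelim} we fix the frame and bound the length of the outermost edge. Theorem~\ref{thA} is proved in \S\,\ref{sec:A}. Theorem~\ref{thB} is proved in \S\,\ref{sec:B}, using only \S\,\ref{ss:basic}.

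\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic space and acute-angled polytopes}\label{ss:basic}
We use only the following textbook facts (see \cite{AVS,Vin85}). The space $\HH^n$ is a sheet of the hyperboloid $(x,x)=-1$ in $\R^{n,1}$, with $\cosh\rho(x,y)=-(x,y)$. Its tangent space at a point $V$ is the Euclidean space $V^\perp$. The distance $d$ from a point $O$ to the line through $V$ with unit direction $e$ satisfies
\begin{equation}\label{eq:dist}
\cosh^2d=(O,V)^2-(O,e)^2 .
\end{equation}

A compact acute-angled polytope is simple: exactly $n$ facets meet at each vertex, and any $n-1$ of them meet in an edge. For $n=3$, the link of a vertex is a spherical triangle whose angles are the dihedral angles and whose sides are the plane angles. This gives \eqref{eq:sum} and the law of cosines
\begin{equation}\label{eq:cos}
\cos\beta_{1j}=\frac{c_{2j}+c_{12}c_{1j}}{\sin\alpha_{12}\sin\alpha_{1j}},\qquad
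\cos\beta_{2j}=\frac{c_{1j}+c_{12}c_{2j}}{\sin\alpha_{12}\sin\alpha_{2j}} .
\end{equation}
In particular, all plane angles lie in $(0,\pi/2]$. The two spherical triangles exist for every $\overline\alpha\in\Omega$.

\subsection{The length of the outermost edge}
Let $E$ be an edge of length $a$ of a compact acute-angled polytope $P\subset\HH^3$. Let $e_j$ be the unit tangent vector at $V_j$ pointing along $E$. Let $f$ be the unit vector orthogonal to $V_3$, $V_4$ and $u_1$ that points from $E$ into $F_1$. Then $(u_1,f,e_j)$ is an orthonormal frame at $V_j$, and $(e_3,e_4)=-\cosh a$.

The next statement is due to Bogachev \cite{Bog19,Bog23}. Inequality \eqref{eq:bis} in our proof is a linear form of his comparison with angle bisectors.

\begin{lemma}\label{lem:length}
Let $O$ be an interior point of $P$, and let $E$ be an edge whose line is farthest from $O$. Then $a<\max\{\ell_1,\ell_2\}$.
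\end{lemma}

\begin{proof}
Drop the perpendicular $OQ$, of length $r$, to the line of $E$. It divides the dihedral angle $\alpha_{12}$ in two. Number $F_1,F_2$ so that the part $\theta$ next to $F_1$ is at least $\alpha_{12}/2$. Then
$$
O=\cosh r\cdot Q+\sinh r\,(\cos\theta\cdot f-\sin\theta\cdot u_1),\qquad (O,f)\leqslant c\sinh r .
$$
The other edge of $F_1$ at $V_j$ has direction $e_j'=\cos\beta_{1j}\cdot e_j+\sin\beta_{1j}\cdot f$. The direction from $V_j$ to $O$ is a positive combination of the three edge directions at $V_j$, and these have nonnegative inner products. Hence $(O,e_j)>0$ and $(O,e'_j)>0$. The first inequality, for $j=3,4$, shows that $Q\in E$. Thus $a=a_3+a_4$, where $a_j=\rho(V_j,Q)$, and $(O,e_j)=\cosh r\sinh a_j$.

By \eqref{eq:dist} and the choice of $E$,
\begin{equation}\label{eq:bis}
(O,e_j)\leqslant(O,e_j'),\qquad\text{that is,}\qquad (O,e_j)\leqslant (O,f)\cot\frac{\beta_{1j}}2 .
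\end{equation}
Since $\tanh r<1$, we get $\sinh a_j<c\cot(\beta_{1j}/2)$ for $j=3,4$. Therefore $a<\ell_1$.
\end{proof}

\section{Proof of Theorem~\ref{thA}}\label{sec:A}

\subsection{A quadratic bound for $\ta$}

\begin{lemma}\label{lem:width}
The ridge of an edge of length $a$ has width $W(a)$. For every $\overline\alpha\in\Omega$ and $i=1,2$,
\begin{equation}\label{eq:W}
W(x)=\sin\alpha_{i3}\sin\alpha_{i4}\bigl[\sin\beta_{i3}\sin\beta_{i4}\cosh x-\cos\beta_{i3}\cos\beta_{i4}\bigr]-c_{i3}c_{i4}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry take $i=1$. In the frame at $V_j$,
$$
u_2=-c_{12}u_1-\sin\alpha_{12}\cdot f,\qquad
u_j=-c_{1j}u_1+\sin\alpha_{1j}\,(\cos\beta_{1j}\cdot f-\sin\beta_{1j}\cdot e_j).
$$
So $-(u_3,u_4)$ is the right side of \eqref{eq:W} at $x=a$. The matrix of $u_1,u_2,u_j$ in this frame is triangular, whence $\sqrt{D_j}=\sin\alpha_{12}\sin\alpha_{1j}\sin\beta_{1j}$. This identity concerns a single trihedral angle, so it holds throughout $\Omega$. It shows that the coefficients of $\cosh x$ on the two sides of \eqref{eq:W} agree. The constant terms agree by \eqref{eq:cos}, because
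\[
g=(c_{23}+c_{12}c_{13})(c_{24}+c_{12}c_{14})+c_{13}c_{14}\sin^2\alpha_{12}.\qedhere
\]
\end{proof}

Write $\alpha=\alpha_{12}$ and consider the polynomial
$$
\Phi(z)=1+2c^2(1+z)^2-2z^2=2+\cos\alpha+2(1+\cos\alpha)z-(1-\cos\alpha)z^2 .
$$
It is positive and strictly increasing on $[0,1]$, since $\cos\alpha\geqslant0$.

\begin{proposition}\label{prop:quad}
Let $z_i=\frac12(\cos\beta_{i3}+\cos\beta_{i4})\in[0,1)$. Then $W(\ell_i)\leqslant\Phi(z_i)$. Equality holds if $\alpha_{i3}=\alpha_{i4}=\pi/2$ and $\beta_{i3}=\beta_{i4}$.
\end{proposition}

\begin{proof}
Put $x_j=\cos\beta_{ij}$ and $b_j=c(1+x_j)$. The two summands $\lambda_3,\lambda_4$ of $\ell_i$ satisfy
$$
\sin\beta_{ij}\sinh\lambda_j=b_j,\qquad \sin\beta_{ij}\cosh\lambda_j=\sqrt{1+b_j^2-x_j^2}.
$$
At $x=\ell_i$, the bracket in \eqref{eq:W} is therefore
\begin{equation}\label{eq:amgm}
b_3b_4-x_3x_4+\sqrt{(1+b_3^2-x_3^2)(1+b_4^2-x_4^2)}
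\leqslant1+\frac{(b_3+b_4)^2-(x_3+x_4)^2}2=\Phi(z_i),
\end{equation}
by the inequality of arithmetic and geometric means, with equality if $x_3=x_4$. Both claims follow, as $0<\sin\alpha_{i3}\sin\alpha_{i4}\leqslant1$, $c_{i3}c_{i4}\geqslant0$ and $\Phi(z_i)>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thA}}
The function $W$ is strictly increasing on $[0,\infty)$. By Lemmas~\ref{lem:length} and~\ref{lem:width}, the ridge of the outermost edge has width $W(a)<\ta$. Now let $\overline\alpha\in\Omega$ with $\alpha=\pi/k$, and apply Proposition~\ref{prop:quad}.

If $k=2$ or $3$, then $\ta<\Phi(1)=3+4\cos\alpha$, which equals $3$ or $5$ respectively.

If $k\geqslant6$, then \eqref{eq:sum} forces the other four dihedral angles to be right. So $z_1=z_2=0$ and $\ta=\Phi(0)=2+\cos\alpha<3$.

If $k=4$ or $5$, then by \eqref{eq:sum} one of $\alpha_{1j},\alpha_{2j}$ is $\pi/2$ and the other is $\pi/2$ or $\pi/3$. By \eqref{eq:cos}, each $\cos\beta_{ij}$ equals $0$, $\frac{\cos\alpha}{\sqrt3\sin\alpha}$ or $\frac1{2\sin\alpha}$. Since $\alpha>\pi/6$, the last number is the largest and is less than $1$. Thus
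$$
\ta\leqslant\Phi\Bigl(\frac1{2\sin\alpha}\Bigr)=2+\cos\alpha+\cot\frac\alpha2-\frac1{4(1+\cos\alpha)} .
$$
Equality holds for $\overline\alpha=(\alpha,\pi/3,\pi/3,\pi/2,\pi/2)$, by the equality case of Proposition~\ref{prop:quad} with $i=2$. The right side is
$$
\frac{10+7\sqrt2}4=4.9748\ldots\quad(k=4),\qquad
2+\frac{3\sqrt5}{10}+\sqrt{5+2\sqrt5}=5.7485\ldots\quad(k=5).
$$
The last value exceeds all the other bounds, so it is the maximum over $\Omega$. (The maximizing type does occur in a polytope, namely in the compact tetrahedron $[5,3^{1,1}]$.) \qed

\medskip
The following two remarks are not needed above. They check that the theorem also holds under the other conventions that appear in \cite{Bog23}.

\begin{remark}
In \cite[\S\,3.1]{Bog23}, one of $\ell_1,\ell_2$ is selected by taking the smaller of $h_1,h_2$, where $h_i$ is the distance from $E$ to the common point of the bisectors of $\beta_{i3}$ and $\beta_{i4}$. Two right triangles give $a=\sum_j\arcsinh\bigl(\tanh h_i\cot(\beta_{ij}/2)\bigr)$, so $a<\ell_i$ is equivalent to $\tanh h_i<c$. By Lemma~\ref{lem:length} this holds for some $i$, hence for the selected one.
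\end{remark}

\begin{remark}\label{rem:meet}
If the framing facets meet, one may prefer to say that the width is $\cosh0=1$. This does no harm, because $\ta>1$ for the outermost edge. Indeed, $c^2\geqslant\frac12$ gives $b_jb_{j'}-x_jx_{j'}\geqslant\frac12$ for $j,j'\in\{3,4\}$. So the left side of \eqref{eq:amgm} is at least $2$, and
$$\ta\geqslant2\sin\alpha_{i3}\sin\alpha_{i4}-c_{i3}c_{i4}\qquad(i=1,2).$$
For $k\geqslant3$, \eqref{eq:sum} provides $i$ with $\alpha_{i3}=\pi/2$ and $\alpha_{i4}\geqslant\pi/5$, so $\ta\geqslant2\sin(\pi/5)>1$. For $k=2$, take $r,\theta$ from Lemma~\ref{lem:length}, and let $r'\leqslant r$ and $\theta'<\alpha_{1j}$ be their analogues for the edge $F_1\cap F_j$. Then $\sinh r\sin\theta=-(O,u_1)=\sinh r'\sin\theta'$, whence $\alpha_{1j}>\theta\geqslant\pi/4$. Thus $\alpha_{13},\alpha_{14}\geqslant\pi/3$ and $\ta\geqslant5/4$.
\end{remark}

\section{Proof of Theorem~\ref{thB}}\label{sec:B}

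Fix an interior point $O$ and give each facet $F_i$ the weight $y_i=-(O,u_i)>0$. Choose an edge $E$ for which the total weight of the $n-1$ facets containing it is largest. Replacing one of these facets by a framing facet produces another edge, so
\begin{equation}\label{eq:weights}
y_n,\,y_{n+1}\leqslant\min\{y_1,\dots,y_{n-1}\}.
\end{equation}
Write $O=\cosh r\cdot Q+\sinh r\cdot w$, where $r>0$, the point $Q$ lies on the line of $E$, and $w$ is a unit vector in the Euclidean span of $u_1,\dots,u_{n-1}$. By the Cauchy--Schwarz inequality, the mean of $y_1,\dots,y_{n-1}$ is at most $\sigma\sinh r$. In particular $\sigma>0$, and $y_n+y_{n+1}\leqslant2\sigma\sinh r$.

Put $v=u_n+u_{n+1}$, $b=|(v,Q)|$ and $q=|(v,w)|$. Pairing $v$ with $O$ gives
$$
b\cosh r\leqslant y_n+y_{n+1}+q\sinh r\leqslant(2\sigma+q)\sinh r,
$$
so $b<2\sigma+q$. The orthogonal complement of $Q$ and $w$ is positive definite, and hence
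\begin{equation}\label{eq:final}
2T-2=-(v,v)\leqslant b^2-q^2<4\sigma^2+4\sigma q .
\end{equation}
For $j=n,n+1$, the unit vectors $w$ and $u_j$ are both tangent to $\HH^n$ at the vertex $E\cap F_j$. Therefore $q\leqslant2$, and $T<1+4\sigma+2\sigma^2$. Finally, $\|u_1+\dots+u_{n-1}\|^2\leqslant n-1$ because the polytope is acute-angled. \qed

\begin{remark}
If the ridge is right-angled, then $q=0$ and $\sigma^2=1/(n-1)$, so \eqref{eq:final} reads $T<\frac{n+1}{n-1}$. Bogachev observed that \eqref{eq:weights} also holds for an outermost edge with a right-angled ridge: for each edge through an end of $E$, the squared hyperbolic sine of its distance from $O$ is the sum of the $y_i^2$ over the facets containing it. As only \eqref{eq:weights} was used above, we recover \cite[Theorem~B]{Bog23} as well. Maximizing the total weight makes \eqref{eq:weights} available for arbitrary angles.
\end{remark}

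\end{document}
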